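# Schur Transforms for the Orthogonal Group in High Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the orthogonal group $O_d$ acting on the $n$-fold tensor power of $V=\mathbb C^d$, we construct a quantum circuit with $\mathrm{poly}(n,\log d,\log(1/\varepsilon))$ gates that carries out the Schur–Weyl decomposition to within $\varepsilon$. Its output is a Gelfand–Tsetlin pattern together with a walk on the representation graph of $O_d$, which labels a basis vector for the Brauer algebra. There is no restriction on $n$ or $d$. This answers the orthogonal case of a question of Foxman, Nehoran, and Ding. As consequences, queries to a Haar-random orthogonal matrix can be simulated efficiently with exponentially small error, and the Fourier transform of the Brauer algebra can be implemented as soon as $d$ is large compared with $n^2$.

**MSC Numbers (2020):** 81P68 (primary), 20G05, 05E10 (secondary)

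## Introduction

In 1937, Richard Brauer [Br] determined the operators on $V^{\otimes n}$, $V=\mathbb C^d$, that commute with the orthogonal group $O_d$. They form an algebra $Z_n$, spanned by the perfect matchings of $2n$ points, which is a quotient of the Brauer algebra $B_n(d)$. Under the two commuting actions,
$$V^{\otimes n}\cong\bigoplus_\lambda Z_n^\lambda\otimes[\lambda],$$
and both factors have distinguished orthonormal bases. The basis of $Z_n^\lambda$ is indexed by walks on the graph that records tensoring with $V$. The basis of the $O_d$-module $[\lambda]$ is indexed by Gelfand–Tsetlin patterns. The change of basis from simple tensors to these labels is the *Schur transform* for $O_d$. A state in $V^{\otimes n}$ occupies about $n\log d$ qubits, so an efficient circuit should have size polynomial in $n$ and $\log d$.

For the unitary group, Bacon, Chuang, and Harrow [BCH] found circuits of size polynomial in $n$ and $d$. Krovi's algorithm [Kr], corrected in [Bu], reduces the dependence on $d$ to a power of $\log d$. Mixed tensors are treated in [Ng] and [GBO]. Foxman, Nehoran, and Ding [FND, Sec. 1.4.1] asked for efficient Schur transforms for the other Schur–Weyl pairs of diagram algebras, and the recent preprint [Pa] concerns the partition algebra. We know of no earlier circuit for $O_d$ whose size is polynomial in $\log d$.

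The orthogonal group presents a specific difficulty. A Gelfand–Tsetlin vector for the unitary group involves at most $n$ of the $d$ coordinates, and the others can be ignored. For $O_d$, removing traces spreads a vector over all earlier coordinates (see Example 2.8). Every step of the chain $O_1\subset\cdots\subset O_d$ can then contribute, and working through the chain takes $d$ steps.

In this paper we avoid that recursion. We obtain the required isometries as polar parts of simple operators, and we show that the nonzero singular values of these operators are at least $1/\mathrm{poly}(n)$, uniformly in $d$.

**Main results**

- The Schur transform for $O_d$, and the Clebsch–Gordan transform for tensoring with $V$, have circuits of size $\mathrm{poly}(n,\log d,\log(1/\varepsilon))$ (Theorem 1.9). This includes the values of $d$ for which $B_n(d)$ is not semisimple.
- A sequence of $q$ quantum queries to a Haar-random element of $O_d$ and its inverse can be simulated to within $\varepsilon$ using $\mathrm{poly}(q,\log d,\log(1/\varepsilon))$ gates (Theorem 4.1). The general reduction of [GY] and [FLMNW] requires an efficient Clebsch–Gordan transform, which we supply.
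- For $d\ge4n^2$, the Fourier transform of $B_n(d)$ can be implemented efficiently with error $5n^2/d+\varepsilon$ (Theorem 4.2). The error bound in [FND] is $(d^{-1/2}+\varepsilon)\,\mathrm{poly}(\dim B_n(d))$, which requires $d$ to be exponentially large.

The sections have the following contents.

1. Section 1 realizes each irreducible module as a space of traceless tensors and defines the transform. Steps that remove a box are obtained from steps that add one by the reflection underlying the Jones basic construction [GHJ], [We].
2. Section 2 proves three lower bounds. The main one, Proposition 2.3, starts from a classical product formula for reduced Wigner coefficients (see Gould [Go]). Integer interlacing and a trace identity remove the dependence on $d$.
3. Section 3 builds the circuits, using singular value transformation [GSLW]. We erase a label by recomputing it from the vector it labels, as in Kitaev's Fourier transform [Ki].
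4. Section 4 gives the two applications.

## 1. Brauer Centralizer Algebras

### 1.1 $O_j$-modules

Assume $d\ge2$, and let $e_1,\dots,e_d$ be the standard basis of $V$. For $0\le j\le d$, let $V_j$ be the span of $e_1,\dots,e_j$. The real orthogonal group $O_j$ acts on $V_j$ and fixes the other basis vectors.

We identify a partition $\lambda$ with its diagram and write $\lambda'_b$ for the length of column $b$. The box $\square$ in row $a$ and column $b$ has content $c(\square)=b-a$, and $c(\lambda)$ is the sum of the contents of the boxes of $\lambda$. Write $\lambda\sim\mu$ if the two diagrams differ by one box. Write $\nu\prec\lambda$ if $\nu\subseteq\lambda$ and $\lambda/\nu$ has at most one box in each column. The set
$$\Lambda(j)=\{\lambda\mid\lambda_1'+\lambda_2'\le j\}$$
is closed under removing boxes.

Let $s_{ab}$ exchange tensor factors $a$ and $b$, and put $L_b=\sum_{a<b}s_{ab}$. For a standard tableau $t$ with $m$ boxes, let $Y_t$ be the projection onto the joint eigenspace on which each $L_b$, $b\le m$, acts by the content of the box containing $b$. For $t,t'$ of the same shape, let $W_{t't}$ be the matrix unit of $\mathbb CS_m$ in Young's orthogonal form, so that $W_{tt}=Y_t$ (see [OV]). If $t'$ is obtained from $t$ by exchanging $b$ and $b+1$, then
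$$Y_{t'}\,s_{b,b+1}\,Y_t=\sqrt{1-r^{-2}}\;W_{t't},\qquad |r|\ge2, \tag{1.1}$$
where $r$ is the difference of the contents of the two boxes.

Let $\gamma_{ab}:V_j^{\otimes m}\to V_j^{\otimes(m-2)}$ contract factors $a$ and $b$, and set $E_{ab}=\gamma_{ab}^*\gamma_{ab}$. The *traceless tensors* form the subspace $H^j_m=\bigcap_{a<b}\ker\gamma_{ab}$. Put $H^j_t=Y_tH^j_m$, and let $\Pi^j_t$ be the orthogonal projection of $V^{\otimes m}$ onto $H^j_t$. If $i\le j$ and $t^+$ extends $t$ by one box, then
$$H^i_t\subseteq H^j_t,\qquad H^j_{t^+}\subseteq H^j_t\otimes V_j. \tag{1.2}$$

We use the following classical facts (see [GW, Ch. 10], [We], and [Pr]).

- **(O1)** If $t$ has shape $\lambda$, then $H^j_t\ne0$ exactly when $\lambda\in\Lambda(j)$. In that case $H^j_t$ is an irreducible $O_j$-module whose isomorphism class $[\lambda]_j$ depends only on $\lambda$. Every irreducible $O_j$-module arises from exactly one $\lambda\in\Lambda(j)$.
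- **(O2)** $[\lambda]_j\otimes V_j\cong\bigoplus[\mu]_j$, summed over $\mu\in\Lambda(j)$ with $\mu\sim\lambda$.
- **(O3)** As an $O_{j-1}$-module, $[\lambda]_j\cong\bigoplus[\nu]_{j-1}$, summed over $\nu\in\Lambda(j-1)$ with $\nu\prec\lambda$.

A vector *has $O_j$-type $\lambda$* if it lies in the $[\lambda]_j$-isotypic component. The orthogonal complement of $H^j_m$ in $V_j^{\otimes m}$ is spanned by the images of the maps $\gamma_{ab}^*$. By induction, it contains only types $\lambda$ for which $m-|\lambda|$ is positive and even.

### 1.2 The Casimir operator

For $x<y\le j$, let $F_{xy}$ be the Lie algebra element with $F_{xy}e_y=e_x$ and $F_{xy}e_x=-e_y$ that kills the other basis vectors. Put $C^j=-\sum_{x<y\le j}F_{xy}^2$. On $V_j$ we have $C^j=j-1$, and on $V_j\otimes V_j$ we have $-\sum F_{xy}\otimes F_{xy}=s_{12}-E_{12}$. Hence on $V_j^{\otimes m}$,
$$C^j=m(j-1)+2\sum_{a<b}(s_{ab}-E_{ab}). \tag{1.3}$$
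Evaluating on $H^j_t$ gives
$$C^j=|\lambda|(j-1)+2c(\lambda)\quad\text{on }[\lambda]_j. \tag{1.4}$$

The self-adjoint operator $X^j=-\sum_{x<y\le j}F_{xy}\otimes F_{xy}$ on $[\lambda]_j\otimes V_j$ equals $\frac12(C^j-C^j\otimes1-1\otimes C^j)$. On the summand $[\mu]_j$ it therefore acts by the integer
$$\begin{cases}c(\square)&\text{if }\mu=\lambda+\square,\\ 1-j-c(\square)&\text{if }\mu=\lambda-\square.\end{cases} \tag{1.5}$$
These are the Jucys–Murphy eigenvalues for the Brauer algebra [Na].

### 1.3 Tensor powers and walks

Fix $j\ge1$. Let $t_\lambda$ be the standard tableau of shape $\lambda$ filled row by row, and write $H_\lambda=H^j_{t_\lambda}$ and $D_\lambda=\dim H_\lambda$. For $\lambda\sim\mu$ in $\Lambda(j)$, we define a map
$$J_{\lambda\mu}:H_\mu\longrightarrow H_\lambda\otimes V_j .$$

Suppose $\mu=\lambda+\square$, and let $t$ be the extension of $t_\lambda$ of shape $\mu$. Let $J_{\lambda\mu}$ be the restriction of $W_{t\,t_\mu}$ to $H_\mu$. By (1.2), this is an isometric $O_j$-module map into $H_\lambda\otimes V_j$. In the opposite direction, set
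$$J_{\mu\lambda}\,\xi=\sqrt{D_\lambda/D_\mu}\;\sum_{i\le j}J_{\lambda\mu}^*(\xi\otimes e_i)\otimes e_i,\qquad\xi\in H_\lambda. \tag{1.6}$$
All these maps have real matrices in the basis of simple tensors.

**Lemma 1.7.**

(a) *The map (1.6) is an isometric $O_j$-module map.*

(b) *Formula (1.6) holds for every ordered pair $\lambda\sim\mu$.*

(c) *The map $J_\lambda=\sum_{\mu\sim\lambda}\langle\mu|\otimes J_{\lambda\mu}$ is unitary from $\bigoplus_{\mu\sim\lambda}|\mu\rangle\otimes H_\mu$ onto $H_\lambda\otimes V_j$.*

*Proof.* (a) The sum in (1.6) defines a module map $B$, because $\sum_ie_i\otimes e_i$ is invariant. By Schur's lemma, $B^*B$ is a scalar on $H_\lambda$. Its trace is $\operatorname{tr}(J_{\lambda\mu}J_{\lambda\mu}^*)=D_\mu$, so that scalar is $D_\mu/D_\lambda$.

(b) Formula (1.6) says that for $\xi\in H_\lambda$ and $\eta\in H_\mu$,
$$\sqrt{D_\mu}\,\langle\eta\otimes e_i,J_{\mu\lambda}\xi\rangle=\sqrt{D_\lambda}\,\langle J_{\lambda\mu}\eta,\xi\otimes e_i\rangle .$$
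Complex conjugation gives the same equation with $(\lambda,\xi)$ and $(\mu,\eta)$ exchanged.

(c) This follows from (a) and (O2). ∎

A *walk* of length $m$ is a sequence $p=(p_0,\dots,p_m)$ in $\Lambda(j)$ with $p_0=\emptyset$ and $p_{k-1}\sim p_k$. It determines an isometric module map
$$\iota_p=(J_{p_0p_1}\otimes1^{\otimes(m-1)})\cdots(J_{p_{m-2}p_{m-1}}\otimes1)\,J_{p_{m-1}p_m}:\;H_{p_m}\longrightarrow V_j^{\otimes m}. \tag{1.8}$$
By Lemma 1.7(c), the map $\Phi^j_m=\sum_p\langle p|\otimes\iota_p$ is unitary from $\bigoplus_p|p\rangle\otimes H_{p_m}$ onto $V_j^{\otimes m}$.

Take $j=d$. The operators $\iota_p\iota_{p'}^*$, for walks $p,p'$ with the same endpoint, are matrix units for $Z_m=\operatorname{End}_{O_d}(V^{\otimes m})$. They are adapted to the tower $Z_0\subseteq Z_1\subseteq\cdots$, since $\iota_p\iota_{p'}^*\otimes1=\sum_\mu\iota_{(p,\mu)}\iota_{(p',\mu)}^*$.

### 1.4 Gelfand–Tsetlin patterns and the Schur transform

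Let $\mathrm{Tab}_d(\lambda)$ be the set of chains
$$T=(\emptyset=\lambda^{(0)}\prec\lambda^{(1)}\prec\cdots\prec\lambda^{(d)}=\lambda),\qquad\lambda^{(i)}\in\Lambda(i).$$
We store $T$ as the semistandard tableau with entry $i$ in the boxes of $\lambda^{(i)}/\lambda^{(i-1)}$, which takes $O(|\lambda|\log d)$ bits.

By (O3), the vectors in $H^d_{t_\lambda}$ that have $O_i$-type $\lambda^{(i)}$ for every $i$ form a line, and $H^d_{t_\lambda}$ is the orthogonal sum of these lines. In Section 2.4 we choose a unit vector $v_T$ on each of them. Let $\Gamma_\lambda$ be the unitary $|T\rangle\mapsto v_T$ from $\mathbb C^{\mathrm{Tab}_d(\lambda)}$ onto $H^d_{t_\lambda}$.

The *Schur transform* is the unitary
$$\mathrm{Sch}_n:\ \iota_p(v_T)\longmapsto|p\rangle|T\rangle,$$
where $p$ runs over the walks of length $n$ in $\Lambda(d)$ and $T\in\mathrm{Tab}_d(p_n)$. It carries the action of $O_d$ to the Gelfand–Tsetlin matrices on the second register, and it carries $\iota_p\iota_{p'}^*$ to $|p\rangle\langle p'|\otimes1$.

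**Theorem 1.9.** *Let $n\ge1$, $d\ge2$, and $0<\varepsilon<\frac12$. In time $\mathrm{poly}(n,\log d,\log(1/\varepsilon))$, a classical algorithm produces circuits that implement the following maps, and their inverses, to within $\varepsilon$ in operator norm, with all work qubits returned to zero:*

(a) *the Schur transform $\mathrm{Sch}_n$;*

(b) *the Clebsch–Gordan transform $[\lambda]_d\otimes V\to\bigoplus_{\mu\sim\lambda}[\mu]_d$ in Gelfand–Tsetlin bases, controlled by $\lambda$ with $|\lambda|<n$.*

## 2. Lower Bounds Independent of the Dimension

### 2.1 The gap above the traceless tensors

**Lemma 2.1.** *The operator $E=\sum_{a<b}E_{ab}$ on $V_j^{\otimes m}$ has kernel $H^j_m$, and its nonzero eigenvalues are at least $j/(m^2+1)$.*

*Proof.* The first assertion holds because each $E_{ab}$ is positive. The operator $S=\sum_{a<b}s_{ab}$ commutes with $C^j$, and its eigenvalues are integers $\sigma$ with $|\sigma|\le\binom m2$. By (1.3) and (1.4), each eigenvalue of $E$ on the orthogonal complement of $H^j_m$ has the form
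$$\sigma-c(\lambda)+f(j-1),\qquad f=\tfrac12(m-|\lambda|)\in\{1,2,\dots\}.$$
It is a positive integer. Since $|c(\lambda)|\le\binom m2$, it is also at least $j-m^2$. Finally, $\max(1,j-m^2)\ge j/(m^2+1)$. ∎

### 2.2 Ratios of dimensions

**Lemma 2.2.** *If $\mu=\lambda+\square\in\Lambda(j)$ and $m=|\mu|$, then $D_\mu/(jD_\lambda)\ge1/(16m^4)$.*

*Proof.* By (O2), $D_\lambda\le jD_\mu$, so the ratio is at least $j^{-2}$. This proves the lemma for $j\le4m^2$.

Suppose $j>4m^2$. Let $f^\lambda\le f^\mu$ be the numbers of standard tableaux of the two shapes. Every increasing filling of $\mu$ by distinct entries from $\{m+1,\dots,j\}$ belongs to $\mathrm{Tab}_j(\mu)$. Also, a semistandard tableau is determined by its multiset of entries and its standardization. Thus
$$D_\mu\ge\binom{j-m}{m}f^\mu,\qquad D_\lambda\le\binom{j+m-2}{m-1}f^\lambda .$$
It follows that
$$\frac{D_\mu}{D_\lambda}\ge\frac{j-2m+1}{m}\prod_{i=0}^{m-2}\frac{j-m-i}{j+m-2-i}\ge\frac jm\Big(1-\frac{2m}{j}\Big)^m\ge\frac{j}{2m}.$$
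∎

### 2.3 Adding one box

**Proposition 2.3.** *Let $\mu=\lambda+\square\in\Lambda(j)$ and $m=|\mu|$. Assume $\nu\in\Lambda(j-1)$ satisfies $\nu\prec\lambda$ and $\nu\prec\mu$. If $\xi\in[\lambda]_j$ is a unit vector of $O_{j-1}$-type $\nu$, then the projection of $\xi\otimes e_j$ onto $[\mu]_j$ has squared norm at least $1/(2m^2)$.*

*Proof.* Write the $\nu$-isotypic component of $[\lambda]_j\otimes V_j$ as $[\nu]_{j-1}\otimes M$. The operator $X^j$ acts on the multiplicity space $M$. Let $x_1\le\cdots\le x_r$ be its eigenvalues there, which are integers of the form (1.5).

A box added to $\lambda$ has content at most $m-1$, and a box of $\lambda$ has content at least $1-j$. Therefore $x_r\le m-1$. By (O3), the summand $[\mu]_j$ contributes one eigenvector $u\in M$, which we take to be a unit vector. Its eigenvalue is $x=c(\square)\ge1-m$.

*Step 1: Interlacing.* The decomposition $V_j=\mathbb Ce_j\oplus V_{j-1}$ gives $M=\mathbb Cw\oplus M'$, where the unit vector $w$ corresponds to the embedding $\xi\mapsto\xi\otimes e_j$. The quantity to be estimated is $|\langle u,w\rangle|^2$.

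Each $F_{xy}$ has zero diagonal on $V_j$, so $\langle w,X^jw\rangle=0$. Each $F_{xj}$ sends $V_{j-1}$ into $\mathbb Ce_j$, so the compression of $X^j$ to $[\lambda]_j\otimes V_{j-1}$ is $X^{j-1}$. Let $y_1\le\cdots\le y_{r-1}$ be the eigenvalues of this compression on $M'$. By (O2), (O3), and (1.5), they come from diagrams $\rho\prec\lambda$ with $\rho\sim\nu$, and they equal
$$c(\square')\ \text{ if }\nu=\rho+\square',\qquad\quad 2-j-c(\square')\ \text{ if }\rho=\nu+\square'.$$
Cauchy's interlacing theorem and comparison of traces give
$$x_i\le y_i\le x_{i+1},\qquad\sum_{i<r}(y_i-x_i)=x_r\le m-1. \tag{2.4}$$

*Step 2: No $y_i$ equals $x$.* First suppose $\square'=(a,b)$ is a removable box of $\nu$ with $c(\square')=c(\square)$. Since $\square\notin\nu$, it lies farther down the same diagonal. Then $(a,b+1)$ and $(a+1,b+1)$ belong to $\mu$ and not to $\nu$. This contradicts $\nu\prec\mu$.

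Next suppose $\rho=\nu+\square'\subseteq\lambda$. The boxes $\square$ and $\square'$ are distinct boxes of $\mu/\nu$. They therefore lie at the bottoms of distinct columns $b$ and $b'$ of $\mu$. As $\mu\in\Lambda(j)$,
$$c(\square)+c(\square')=b+b'-\mu'_b-\mu'_{b'}\ge3-j .$$
Hence $x\ne2-j-c(\square')$.

*Step 3: The product.* By Step 2 and interlacing, $x=x_k$ is a simple eigenvalue. Cramer's rule gives
$$\langle w,(z-X^j)^{-1}w\rangle=\prod_i(z-y_i)\Big/\prod_i(z-x_i).$$
Taking the residue at $z=x$, we obtain
$$|\langle u,w\rangle|^2=\prod_{i<k}\frac{x-y_i}{x-x_i}\;\cdot\;\prod_{k\le i<r}\frac{y_i-x}{x_{i+1}-x}.$$

Each factor is $\alpha/\beta$ for integers $1\le\alpha\le\beta$, and $\alpha/\beta=\prod_{\alpha\le s<\beta}s/(s+1)$. By interlacing, the values of $s$ that occur within either of the two products are distinct. In the first product there are $\sum_{i<k}(y_i-x_i)\le m-1$ of them, by (2.4). In the second, they are all less than $x_r-x<2m$.

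A product of at most $\ell$ factors $s/(s+1)$, with distinct positive integers $s$, is at least $1/(\ell+1)$. The two products are thus at least $1/m$ and $1/(2m)$, respectively. ∎

**Example 2.5.** Let $\lambda=(k)$, $\mu=(k+1)$, and $\nu=\emptyset$, where $k\ge1$ and $j\ge2$. Then $(x_1,y_1,x_2)=(2-j-k,\;2-j,\;k)$, and the squared norm is $(k+j-2)/(2k+j-2)\ge\frac12$. Although the spectrum has width at least $j$, the interval $[x_1,y_1]$ has length only $k$.

### 2.4 Gelfand–Tsetlin vectors

Let $T\in\mathrm{Tab}_d(\lambda)$ have entries $j_1\le\cdots\le j_m$. Number its boxes in this order, taking equal entries from left to right. Let $T_k$ consist of the first $k$ boxes, and let $t_k$ be the standard tableau given by their numbers. Each $T_k$ is again a pattern, because the sets $\Lambda(i)$ are closed under removing boxes. Define
$$A_k:V^{\otimes(k-1)}\to V^{\otimes k},\qquad A_k\xi=\Pi^{j_k}_{t_k}\big((\Pi^{j_k}_{t_{k-1}}\xi)\otimes e_{j_k}\big). \tag{2.6}$$
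The *polar part* of an operator $A$ is the partial isometry obtained by replacing each nonzero singular value by $1$.

**Proposition 2.7.**

(a) *Every nonzero singular value of $A_k$ is at least $1/(\sqrt2\,k)$.*

(b) *Put $v_0=1$, and let $v_k$ be the image of $v_{k-1}$ under the polar part of $A_k$. Then $v_k$ is a unit vector in $H^{j_k}_{t_k}$. For every $i$, its $O_i$-type is the shape formed by the entries of $T_k$ that are at most $i$.*

*Proof.* Put $j=j_k$, and let $\kappa$ and $\mu$ be the shapes of $t_{k-1}$ and $t_k$.

(a) By (1.2) and (O2), $\Pi^j_{t_k}$ projects $H^j_{t_{k-1}}\otimes V_j$ onto its summand $[\mu]_j$. The map $A_k$ commutes with $O_{j-1}$. By (O3), $A_k^*A_k$ is therefore a scalar on each summand $[\nu]_{j-1}$ of $H^j_{t_{k-1}}\cong[\kappa]_j$. This scalar is zero unless $\nu\prec\mu$, and otherwise it is at least $1/(2k^2)$ by Proposition 2.3.

(b) By induction and (1.2), $v_{k-1}$ lies in $H^j_{t_{k-1}}$ and has $O_{j-1}$-type $\nu=\lambda^{(j-1)}$. Since $\nu\prec\mu$, the proof of (a) shows that $v_k=A_kv_{k-1}/\|A_kv_{k-1}\|$.

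For $i<j$, the map $A_k$ commutes with $O_i$, so it preserves the $O_i$-type. For $i\ge j$, we have $v_k\in H^j_{t_k}\subseteq H^i_{t_k}$, so the $O_i$-type is $\mu$. ∎

We now set $v_T=W_{t_\lambda t_m}v_m$. The operator $W_{t_\lambda t_m}$ commutes with $O_d$, so $v_T$ is a unit vector on the line labeled by $T$.

**Example 2.8.** For $\lambda=(2)$, the tableau with entries $i<j$ gives $(e_i\otimes e_j+e_j\otimes e_i)/\sqrt2$. The tableau with both entries equal to $j\ge2$ gives
$$v_T=\sqrt{\frac{j-1}{j}}\,\Big(e_j\otimes e_j-\frac1{j-1}\sum_{i<j}e_i\otimes e_i\Big).$$
This vector has $j$ nonzero coordinates, yet it is obtained from $e_j$ by one application of (2.6).

## 3. The Circuits

### 3.1 Efficient operators

From now on, all diagrams have at most $n$ boxes and all tensor powers have at most $n+1$ factors. Each factor is stored in $\lceil\log_2d\rceil$ qubits, and unused factors hold $e_1$. An operator defined on a subspace is extended by zero. "Polynomial" means polynomial in $n$ and $\log d$. Circuits consist of one- and two-qubit gates. By the Solovay–Kitaev theorem, passing to a fixed universal gate set does not affect our statements.

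**Definition 3.1.** A family of contractions $A_z$, indexed by strings $z$ of polynomial length, is *efficient* if a classical algorithm produces, in time $\mathrm{poly}(n,\log d,\log(1/\varepsilon))$, a circuit $U$ with
$$\Big\|(\langle0|\otimes1)\,U\,(|0\rangle\otimes1)-\sum_z|z\rangle\langle z|\otimes A_z\Big\|\le\varepsilon .$$

Here $z$ holds data such as $j$, $\lambda$, or $T$, and $A_z=0$ if $z$ is invalid. Suppose $\psi$ is a unit vector in the initial space of an efficient partial isometry $A$. Then $U|0\rangle\psi$ is within $\sqrt{2\varepsilon}$ of $|0\rangle A\psi$. An efficient unitary between two subspaces therefore has circuits of the kind required in Theorem 1.9.

The following are efficient: reversible polynomial-time classical computations, coordinate projections defined by polynomial-time tests, permutations of tensor factors, and appending the state $j^{-1/2}\sum_{i\le j}e_i\otimes e_i$. Efficiency is preserved by adjoints, by signs, and by tensoring with an identity. It is also preserved by products and averages of polynomially many members of an efficient family. For an average, one selects the term with a register in uniform superposition.

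**Lemma 3.2.**

(a) *If $A_z$ is efficient and all its nonzero singular values are at least $\delta$, where $1/\delta$ is polynomial, then its polar part is efficient.*

(b) *Under the same hypotheses, the projection onto $\ker A_z$ is efficient.*

(c) *A sum of polynomially many members of an efficient family of partial isometries is efficient, provided their initial spaces are mutually orthogonal and their ranges are mutually orthogonal.*

*Proof.* Part (a) is the singular vector transformation of [GSLW]. There is a real odd polynomial of degree $\ell=O(\delta^{-1}\log(1/\varepsilon))$ that is bounded by $1$ on $[-1,1]$ and is within $\varepsilon$ of $1$ on $[\delta,1]$. It can be applied to the singular values using $O(\ell)$ calls to $U$ and $U^*$. An error $\varepsilon'$ in Definition 3.1 changes the result by $O(\ell\sqrt{\varepsilon'})$. The required phases are computable in polynomial time [Ha].

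For (b), let $P$ be the polar part and apply (a) to $\frac12(1-P^*P)$. For (c), apply (a) to the average of the partial isometries. ∎

Each use of this lemma multiplies the circuit size by a polynomial. Below, its uses are nested only to a fixed depth, so all sizes remain polynomial.

### 3.2 Projections and walks

**Proposition 3.3.** *The following families, indexed also by $j\le d$, are efficient:*

(a) *the projections $Y_t$ and $\Pi^j_t$;*

(b) *the matrix units $W_{t't}$;*

(c) *the maps $J_{\lambda\mu}$ and $J_\lambda$;*

(d) *the unitaries $\Phi^j_m$.*

*Proof.* (a) For an integer $c$ with $|c|\le n$, the operator $(L_b-c)/(2n)$ is an average of signed permutations and zeros. Its nonzero singular values are at least $1/(2n)$, since $L_b$ has integer spectrum. Lemma 3.2(b) gives the projection onto its kernel, and $Y_t$ is a product of such projections.

On $V_j^{\otimes m}$, the operator $E_{ab}/j$ is the projection onto $j^{-1/2}\sum_{i\le j}e_i\otimes e_i$ in positions $a$ and $b$. Hence $E/(jn^2)$ is efficient. By Lemma 2.1, its nonzero eigenvalues are at least $n^{-2}(n^2+1)^{-1}$. Lemma 3.2(b), combined with the coordinate projection onto $V_j^{\otimes m}$, gives the projection onto $H^j_m$. Multiplying by $Y_t$ gives $\Pi^j_t$.

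(b) If $t$ and $t'$ differ by an adjacent transposition, use (1.1) and Lemma 3.2(a). In general, if $t\ne t_\lambda$, then some $b+1$ lies in a higher row than $b$. Exchanging the first such pair gives a standard tableau whose row reading word has one less inversion. This joins $t$ to $t_\lambda$ in at most $\binom n2$ computable steps. Therefore $W_{t't}=W_{t't_\lambda}W_{t_\lambda t}$ is a product of polynomially many operators already treated.

(c) For $\mu=\lambda+\square$, the map $J_{\lambda\mu}=W_{t\,t_\mu}\Pi^j_{t_\mu}$ is efficient by (a) and (b).

Now project onto $H_\lambda$, append $j^{-1/2}\sum_{i\le j}e_i\otimes e_i$, and apply $J_{\lambda\mu}^*\otimes1$. By (1.6), the resulting operator is
$$\sqrt{D_\mu/(jD_\lambda)}\;J_{\mu\lambda}.$$
The scalar is at least $1/(4n^2)$ by Lemma 2.2, so $J_{\mu\lambda}$ is efficient by Lemma 3.2(a).

A diagram has at most $2n+1$ neighbors. Lemma 3.2(c) and Lemma 1.7(c) therefore show that $J_\lambda$ is efficient.

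(d) For $k=m,m-1,\dots,1$, apply $J_{p_{k-1}}$, controlled by $p_{k-1}$, to the registers holding $p_k$ and the vector in $H_{p_k}$. Each step erases $p_k$ and produces one tensor factor. By (1.8), the product of these steps is $\Phi^j_m$. ∎

### 3.3 Patterns

Let $P^j_\kappa$ be the projection of $V^{\otimes m}$ onto the vectors of $O_j$-type $\kappa$.

**Proposition 3.4.** *The following families are efficient:*

(a) *the isometries $\xi\mapsto\sum_\kappa|\kappa\rangle\otimes P^j_\kappa\xi$;*

(b) *the isometry $|T\rangle\mapsto|T\rangle\otimes v_T$;*

(c) *the unitaries $\Gamma_\lambda$.*

*Proof.* (a) Record which tensor positions carry an index at most $j$. The group $O_j$ preserves this set of positions and acts trivially on the others. Move the recorded positions to the front, keeping their order, and let $m'$ be their number. Apply $(\Phi^j_{m'})^*$, and copy the endpoint of the walk into the output register. Then undo everything except the copy.

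(b) Controlled by $T$, apply the polar parts of $A_1,\dots,A_m$ in succession, followed by $W_{t_\lambda t_m}$. Each $A_k$ is efficient by Proposition 3.3(a). Its polar part is efficient by Proposition 2.7(a) and Lemma 3.2(a).

(c) Applied to $v_T$, the map in (a) returns $\lambda^{(j)}$ with certainty and leaves $v_T$ unchanged. The number $|\lambda^{(j)}|$ is nondecreasing in $j$. For each $k\le|\lambda|$, binary search finds the least $j$ with $|\lambda^{(j)}|\ge k$, together with the shape $\lambda^{(j)}$. These data determine $T$, and they require $O(n\log d)$ uses of (a).

Run this search reversibly, copy $T$ into a new register, and reverse the search. This gives an efficient contraction $R$ with $Rv_T=|T\rangle\otimes v_T$. Since $R$ preserves the norm of $v_T$, we also have $R^*(|T\rangle\otimes v_T)=v_T$. Thus $\Gamma_\lambda$ is the map in (b) followed by $R^*$. ∎

### 3.4 Proof of Theorem 1.9

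With $j=d$, we have
$$\mathrm{Sch}_n^*=\Phi^d_n\circ\sum_p|p\rangle\langle p|\otimes\Gamma_{p_n}.$$
The Clebsch–Gordan transform is
$$\Big(\sum_\mu|\mu\rangle\langle\mu|\otimes\Gamma_\mu^*\Big)\circ J_\lambda^*\circ(\Gamma_\lambda\otimes1).$$
Both maps and their adjoints are efficient by Propositions 3.3 and 3.4. ∎

## 4. Applications

Throughout this section, $j=d$.

### 4.1 Random orthogonal matrices

**Theorem 4.1.** *Consider quantum algorithms that make at most $q$ queries, possibly controlled, to $g$ or $g^{-1}$ acting on $V$, where $g\in O_d$ is Haar-random. There is a simulator with a private register that answers these queries using $\mathrm{poly}(q,\log d,\log(1/\varepsilon))$ gates. For every such algorithm, its simulated output state is within trace distance $\varepsilon$ of its true average output state.*

*Proof.* We follow the reduction of [Har, Sec. 8.1.3], [GY], and [FLMNW], and check it for the maps $J_\lambda$.

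Purify the choice of $g$ by a register $L^2(O_d)$ that initially holds the constant function $1$. A query is the unitary
$$e_x\otimes f\longmapsto\sum_ye_y\otimes g_{yx}f .$$
Tracing out the register gives exactly the Haar average.

Let $(\cdot,\cdot)$ be the standard bilinear form on tensors. The Peter–Weyl theorem identifies $L^2(O_d)$ with $\bigoplus_\lambda H_\lambda\otimes H_\lambda$, where $\eta\otimes\xi$ corresponds to the function $\sqrt{D_\lambda}\,(\eta,g\xi)$. Since the maps $J_{\lambda\mu}$ are real, Lemma 1.7(c) gives
$$g_{yx}\,(\eta,g\xi)=\sum_{\mu\sim\lambda}\big(J_{\lambda\mu}^*(\eta\otimes e_y),\;g\,J_{\lambda\mu}^*(\xi\otimes e_x)\big).$$
Multiply by $e_y$, sum over $y$, and use (1.6). After reordering registers, the query becomes
$$|\lambda\rangle\otimes\eta\otimes(\xi\otimes e_x)\longmapsto\sum_{\mu\sim\lambda}|\mu\rangle\otimes J_{\mu\lambda}\eta\otimes J_{\lambda\mu}^*(\xi\otimes e_x).$$
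Its output is the factor $V$ of $J_{\mu\lambda}\eta\in H_\mu\otimes V$.

To implement this map, first apply $J_\lambda^*$ to $\xi\otimes e_x$, controlled by $\lambda$. Then apply $J_\mu$ to $|\lambda\rangle\otimes\eta$, controlled by $\mu$. A query to $g^{-1}$ is the same map with the roles of $\eta$ and $\xi$ exchanged.

Only diagrams with at most $q$ boxes occur. Proposition 3.3(c) therefore implements each query, with or without a control, to within $\varepsilon/q$. ∎

### 4.2 The Fourier transform of the Brauer algebra

Give $B_n(d)$ the inner product in which the diagrams are orthonormal. For $d\ge4n^2$, the proof below shows that $B_n(d)$ acts faithfully, so we identify it with $Z_n$. Let $\widehat E_{pp'}$ be the matrix unit $\iota_p\iota_{p'}^*$, normalized in this inner product. Following [FND], the *Fourier transform* is
$$\mathrm{FT}=\sum_{p,p'}|p,p'\rangle\langle\widehat E_{pp'}|,$$
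summed over pairs of walks of length $n$ with the same endpoint. It is not unitary in general.

**Theorem 4.2.** *If $d\ge4n^2$, there is an efficient unitary $U$ with $\|\mathrm{FT}-U\|\le5n^2/d$.*

*Proof.* Identify $\operatorname{End}(V^{\otimes n})$ with $V^{\otimes2n}$ by
$$\operatorname{vec}(A)=\sum_{i_1,\dots,i_n}A(e_{i_1}\otimes\cdots\otimes e_{i_n})\otimes e_{i_n}\otimes\cdots\otimes e_{i_1}.$$
A closed walk of length $2n$ folds into a pair $(p,p')$ of walks with a common endpoint $\lambda$ (as in [BBH, Sec. 1.3]). Applying (1.6) to each of its last $n$ steps shows that its vector (1.8) is $D_\lambda^{-1/2}\operatorname{vec}(\iota_p\iota_{p'}^*)$. Thus $\mathrm{Sch}_{2n}$ sends this vector to $|p,p'\rangle$.

Let $\Psi$ send a diagram $\beta$ to $d^{-n/2}\operatorname{vec}(\beta)$. By Brauer's theorem, its range is the space of invariants in $V^{\otimes2n}$. The Gram matrix $G=\Psi^*\Psi$ has entries $d^{\,\ell(\beta,\beta')-n}$, where $\ell(\beta,\beta')$ is the number of loops in the union of the two matchings.

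In summing over $\beta'$, the partner of a given point either closes a loop or is one of $2n-2$ other points. By induction, $\sum_{\beta'}d^{\ell(\beta,\beta')}=d(d+2)\cdots(d+2n-2)$. Since $G-1$ is symmetric with nonnegative entries,
$$\theta:=\|G-1\|\le\prod_{i<n}(1+2i/d)-1\le e^{n^2/d}-1\le\min(2n^2/d,\;1/3).$$
In particular, $\Psi$ is injective. Put $Q=\Psi G^{-1/2}$ and $U=\mathrm{Sch}_{2n}Q$, which is unitary onto the span of the vectors $|p,p'\rangle$.

The matrix unit $\iota_p\iota_{p'}^*$, regarded as an element of $B_n(d)$, is a positive multiple of $G^{-1/2}U^*|p,p'\rangle$. Hence $\mathrm{FT}=\Delta^{-1}UG^{-1/2}$, where $\Delta$ is the diagonal matrix of the norms of these vectors. The spectra of $\Delta$ and $G^{-1/2}$ lie in $[(1+\theta)^{-1/2},(1-\theta)^{-1/2}]$, so
$$\|\mathrm{FT}-U\|\le\|\Delta^{-1}-1\|\,\|G^{-1/2}\|+\|G^{-1/2}-1\|\le\big(\sqrt{3/2}+1\big)\theta\le5n^2/d .$$

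It remains to implement $Q$. Let $\Psi_0\beta$ be the part of $\Psi\beta$ supported on index strings with $n$ distinct values. Such a string determines $\beta$. So $\Psi_0$ is efficient: append $n$ entangled pairs in the positions given by $\beta$, test for distinct values, and erase $\beta$ by recomputing it from the string. Moreover,
$$\Psi^*\Psi_0=\alpha\cdot1,\qquad\alpha=\prod_{i<n}(1-i/d)\ge7/8 .$$

The projection onto the invariants is $P^d_\emptyset=\Psi G^{-1}\Psi^*$, which is efficient by Proposition 3.4(a). The product
$$P^d_\emptyset\Psi_0=\alpha\,QG^{-1/2}$$
has polar part $Q$, and its singular values are at least $\frac12$. Lemma 3.2(a) and Theorem 1.9 complete the proof. ∎

**Remark 4.3.** We have not optimized the degrees of the polynomials in these theorems. We also make no claim about the symplectic group, for which the analogue of (O3) has multiplicities and the argument of Section 2.4 does not apply.
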